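\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,mathtools,amssymb,mathrsfs,booktabs,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\esp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Short proofs of the Pirot--Sereni bounds on the fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pirot and Sereni proved that a triangle-free graph of maximum degree~$\Delta$ has fractional chromatic number at most $1+\frac{(1+\lambda)^k+\lambda(1+\lambda)\Delta}{\lambda(1+k\lambda)}$ for all $k\in\mathbb{N}$ and $\lambda>0$. We give a half-page proof that uses no colouring algorithm, induction or duality. The colouring is a single hard-core distribution, whose fugacities maximise an explicit function on a cube. We also shorten the proof of their bound $1+\min_k\frac{2\Delta+2^{k-3}}{k}$ for graphs of girth at least~$7$, in its full local form. The only estimate needed in either proof is Bernoulli's inequality.
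\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Ramsey numbers to colourings}
A triangle-free graph with no independent set of size~$t$ has maximum degree less than~$t$. Upper bounds on the Ramsey number~$R(3,t)$ therefore follow from lower bounds on the independence number in terms of degrees. Shearer~\cite{She83} showed that a triangle-free graph with~$n$ vertices and maximum degree~$\Delta$ has an independent set of size $(1-o(1))\,n\ln\Delta/\Delta$, whence $R(3,t)\le(1+o(1))\,t^2/\ln t$. Fractional colouring asks for more, namely a random independent set that is likely to contain each given vertex. This note is about two such results, due to Pirot and Sereni~\cite{PiSe21}, which are already effective for small~$\Delta$.

\subsection{Definitions and observations}
Let~$\cI(G)$ be the family of independent sets of a finite graph~$G$, including the empty set. A \emph{fractional colouring} of~$G$ consists of reals $w_I\ge0$, for $I\in\cI(G)$, such that $\sum_{I\ni v}w_I\ge1$ for each vertex~$v$. Its \emph{weight} is $\sum_I w_I$, and the least possible weight is the \emph{fractional chromatic number}~$\chi_f(G)$. The weight of its \emph{restriction} to a subgraph~$H$ is the sum of~$w_I$ over the sets~$I$ that meet~$V(H)$.

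The \emph{marginals} of a random independent set~$\bI$ are the numbers $\pr{v\in\bI}$. If they all equal~$1/B$, then $w_I\coloneqq B\cdot\pr{\bI=I}$ is a fractional colouring, so $\chi_f(G)\le B$.

\subsection{Previous results on the fractional chromatic number}
The fractional Reed bound, proved by Molloy and Reed~\cite[Theorem~21.7]{MoRe02}, gives $\chi_f(G)\le(\Delta+3)/2$ when~$G$ is triangle-free. For the same graphs, Molloy~\cite{Mol19} bounded even the chromatic number by $(1+o(1))\Delta/\ln\Delta$. At the fractional level, both bounds are contained in one formula~\cite[Theorem~9]{PiSe21}.

\begin{thm}[Pirot and Sereni, 2021]\label{thm:tf}
If~$G$ is triangle-free and has maximum degree~$\Delta$, then
\[\chi_f(G)\le1+\min_{k\in\mathbb{N}}\,\inf_{\lambda>0}\frac{(1+\lambda)^k+\lambda(1+\lambda)\Delta}{\lambda(1+k\lambda)}.\]
\end{thm}

Excluding more cycles gives a bound that is local, and better for moderate degrees~\cite[Theorem~10]{PiSe21}.

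\begin{thm}[Pirot and Sereni, 2021]\label{thm:g7}
Put $f(d)\coloneqq1+\min_k\frac{2d+2^{k-3}}{k}$, where~$k$ ranges over the positive integers. Every graph~$G$ of girth at least~$7$ has a fractional colouring whose restriction to each non-empty induced subgraph~$H$ has weight at most $f\big(\max_{v\in V(H)}\deg_G(v)\big)$. In particular, $\chi_f(G)\le f(\Delta(G))$.
\end{thm}

The original proofs follow the \emph{local occupancy} method, surveyed by Davies and Kang~\cite{DaKa25}. One equips every induced subgraph with a random independent set~$\bI$ that satisfies, at each of its vertices, an inequality of the form
\begin{equation}\label{eq:lo}
\alpha\,\pr{v\in\bI}+\beta\,\esp{\abs{\bI\cap N(v)}}\ge1.
\end{equation}
These distributions are then combined by a greedy algorithm, which is due to Molloy and Reed~\cite{MoRe02} and was generalised by Davies, de~Joannis de~Verclos, Kang and Pirot~\cite{DJKP20}. Davies, Sandhu, Seo and Tan~\cite{DSST26} have extended the method to vertex-dependent fugacities and demands.

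By a different route, an induction over all vertex weightings, Martinsson and Steiner~\cite{MaSt25} obtained $\chi_f(G)\le(\Delta-1)^2/(\Delta\ln\Delta-\Delta+1)$ for triangle-free graphs with $\Delta\ge2$; see Davies~\cite{Dav26} for extensions. This is stronger for large~$\Delta$, but Table~\ref{tab} shows that it implies neither theorem.

\begin{table}[ht]\centering
\begin{tabular}{@{}lccccc@{}}\toprule
$\Delta$ & $3$ & $4$ & $8$ & $20$ & $100$\\\midrule
Theorem~\ref{thm:tf} & $3$ & $3.5$ & $5.5$ & $11.09$ & $38.07$\\
Theorem~\ref{thm:g7} (girth at least $7$) & $3$ & $3.4$ & $5$ & $9$ & $30$\\
Martinsson and Steiner & $3.09$ & $3.54$ & $5.09$ & $8.82$ & $27.11$\\\bottomrule
\end{tabular}
\vspace{6pt}
\caption{The three upper bounds on~$\chi_f$, rounded to two decimals.}\label{tab}
\end{table}

\subsection{Our results}
Our first contribution is a proof of Theorem~\ref{thm:tf} that dispenses with the greedy algorithm and never leaves the graph~$G$. Let~$B$ be the desired bound and~$Z$ the multivariate independence polynomial of~$G$. We choose fugacities $x_v\in[0,\lambda]$ that maximise $Z(x)^{-B}\prod_vx_v$. In the resulting hard-core distribution, every marginal is at most~$1/B$, with equality whenever $x_v<\lambda$. When $x_v=\lambda$, inequality~\eqref{eq:lo} holds at~$v$ and forces equality again. So this one distribution is the colouring.

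Fitting fugacities to prescribed marginals by such a maximisation is a standard maximum-entropy device; see for instance Jiang and Walrand~\cite{JiWa10} and Singh and Vishnoi~\cite{SiVi14}. Kahn~\cite{Kah96} used fitted hard-core distributions to colour edges. In those settings the marginals are assumed to be feasible. Here the cap~$\lambda$ on the fugacities is used to \emph{prove} that they are, and we know of no earlier instance of this step. The idea of resampling a neighbourhood in the hard-core model is taken from Davies, Jenssen, Perkins and Roberts~\cite{DJPR18}, who build on Shearer~\cite{She95} and Alon~\cite{Alo96}. The values of~$\alpha$ and~$\beta$ are those of~\cite{PiSe21}.

Our second contribution is a shorter proof of Theorem~\ref{thm:g7}. Here we keep the distribution of Pirot and Sereni, their conditioning on the outside of a ball of radius~$2$, and the greedy step, which we prove in a few lines. The bulk of their proof is the verification of~\eqref{eq:lo}. It takes a Markov property for maximal independent sets, a computation of conditional marginals, and a multivariate optimisation that ends in three cases. We replace these by a direct list of the outcomes and one application of Lemma~\ref{lem:coins}, the inequality already used for Theorem~\ref{thm:tf}.

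Neither proof relies on any cited result.

\subsection{Notation}
We write~$N(v)$ for the neighbourhood of~$v$, and~$N[v]$ and~$N^2[v]$ for the sets of vertices at distance at most~$1$ and at most~$2$ from~$v$. A set \emph{covers} its elements and their neighbours, so an independent set is maximal exactly when it covers all vertices. Random sets are printed in bold.

\section{Technical lemmas}

\subsection{An inequality for independent coins}
This is the only lemma needed for Theorem~\ref{thm:tf}.

\begin{lemma}\label{lem:coins}
Let $\lambda>0$. Let~$\bT$ be a random subset of a finite set, whose elements are included independently, each with probability at most $\lambda/(1+\lambda)$. Then for every $m\in\mathbb{Z}$,
\[(1+\lambda)^m\,\pr{\bT=\varnothing}+(1+\lambda)\,\esp{\abs{\bT}}\ge1+m\lambda.\]
\end{lemma}

\begin{proof}
The left side is an affine function of each inclusion probability, so we may assume that~$j$ of these probabilities equal $\lambda/(1+\lambda)$ and the others are~$0$. It then equals $(1+\lambda)^{m-j}+j\lambda$. Now use Bernoulli's inequality $(1+\lambda)^n\ge1+n\lambda$, which holds for all $n\in\mathbb{Z}$.
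\end{proof}

\subsection{Greedy colouring as an induction}
The next lemma is used only for Theorem~\ref{thm:g7}. It is the greedy argument of~\cite{MoRe02,DJKP20}, stated with arbitrary demands~$y_v$ (compare~\cite{DSST26}) so that it can be proved by induction.

\begin{lemma}\label{lem:greedy}
Let~$G$ be a graph. For each vertex~$v$, let $\alpha_v,\beta_v>0$ and put $\ell_v(y)\coloneqq\alpha_vy_v+\beta_v\sum_{u\in N(v)}y_u$. Suppose that every induced subgraph~$H$ has a random independent set~$\bI_H$ whose vector of marginals~$p$, which is zero outside~$H$, satisfies $\ell_v(p)\ge1$ for all $v\in V(H)$. Then for every $y\in[0,\infty)^{V(G)}$ there are finite unions of intervals $c(v)\subseteq[0,\ell_v(y))$, of total length~$y_v$, such that adjacent vertices receive disjoint sets.
\end{lemma}

\begin{proof}
We use induction on the size of the support of~$y$, the case $y=0$ being trivial. Let~$H$ be induced by this support, and let~$p$ be the vector of marginals of~$\bI_H$; note that $p\ne0$. Let~$\tau$ be the largest real such that $y'\coloneqq y-\tau p$ is non-negative. Then~$y'$ has smaller support, so induction gives sets~$c'(v)$ for~$y'$.

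Cut $[0,\tau)$ into intervals, one of length $\tau\,\pr{\bI_H=I}$ for each $I\in\cI(H)$. For $v\in V(H)$, let~$c(v)$ consist of the intervals of the sets $I\ni v$ together with the translate $\tau+c'(v)$. For $v\notin V(H)$, let $c(v)\coloneqq\varnothing$. Adjacent vertices receive disjoint sets. For $v\in V(H)$, the set~$c(v)$ has length $\tau p_v+y'_v=y_v$ and lies below $\tau+\ell_v(y')=\ell_v(y)-\tau(\ell_v(p)-1)\le\ell_v(y)$.
\end{proof}

\section{Fractional colourings}

\subsection{Triangle-free graphs}\label{sub:tf}

\begin{proof}[Proof of Theorem~\ref{thm:tf}]
Fix $k\in\mathbb{N}$ and $\lambda>0$, and set
\[\alpha\coloneqq1+\frac{(1+\lambda)^k}{\lambda(1+k\lambda)},\qquad\beta\coloneqq\frac{1+\lambda}{1+k\lambda},\qquad B\coloneqq\alpha+\beta\Delta.\]
It suffices to find a random independent set whose marginals all equal~$1/B$.

Let $Z(x)\coloneqq\sum_{I\in\cI(G)}\prod_{u\in I}x_u$, which is at least~$1$ on the cube $[0,\lambda]^{V(G)}$. Choose a point~$x$ of this cube that maximises the continuous function
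\[\Phi(x)\coloneqq Z(x)^{-B}\prod_{u\in V(G)}x_u.\]
The maximum is positive, and hence so is every~$x_u$. Let~$\bI$ take each value $I\in\cI(G)$ with probability $Z(x)^{-1}\prod_{u\in I}x_u$, and put $p_v\coloneqq\pr{v\in\bI}$. Then
\[x_v\frac{\partial\ln\Phi}{\partial x_v}=1-B\,\frac{x_v}{Z}\frac{\partial Z}{\partial x_v}=1-Bp_v.\]
Within the cube, every coordinate of~$x$ can be decreased, and those less than~$\lambda$ can also be increased. By maximality,
\begin{equation}\label{eq:A}\tag{A}
p_v\le1/B\text{ for every vertex }v,\text{ with equality if }x_v<\lambda.
\end{equation}

Now consider a vertex~$v$ with $x_v=\lambda$. Condition on $\bI\setminus N(v)=J$, where~$J$ is a possible outcome with $v\notin J$. As~$G$ is triangle-free, $N(v)$ spans no edge. Hence the vertices $u\in N(v)$ with no neighbour in~$J$ belong to~$\bI$ independently, with probabilities $x_u/(1+x_u)\le\lambda/(1+\lambda)$, and the other vertices of~$N(v)$ are absent. Apply Lemma~\ref{lem:coins} to $\bI\cap N(v)$ with $m=k$, multiply by the probability of~$J$, and sum over all such~$J$. Since $\bI\cap N(v)$ is empty when $v\in\bI$, this gives
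\[(1+\lambda)^k\,\pr{\bI\cap N[v]=\varnothing}+(1+\lambda)\sum_{u\in N(v)}p_u\ge(1+k\lambda)(1-p_v).\]
Adding~$v$ is a bijection from the independent sets that avoid~$N[v]$ to those that contain~$v$, and it multiplies probabilities by $x_v=\lambda$. So $\pr{\bI\cap N[v]=\varnothing}=p_v/\lambda$, and the inequality becomes
\[\alpha p_v+\beta\sum_{u\in N(v)}p_u\ge1.\]
By~\eqref{eq:A}, it follows that $\alpha p_v\ge1-\beta\Delta/B=\alpha/B$. Thus $p_v=1/B$ in this case too.
\end{proof}

\subsection{Graphs of girth at least 7}
Let~$H$ have girth at least~$7$. Following~\cite{PiSe21}, let~$\bI$ be a random \emph{maximal} independent set of~$H$, each such set~$I$ having probability proportional to~$4^{\abs{I}}$. We first show that for every vertex~$v$ and every integer $k\ge1$,
\begin{equation}\label{eq:B}\tag{B}
(k+2^{k-3})\,\pr{v\in\bI}+2\,\esp{\abs{\bI\cap N(v)}}\ge k.
\end{equation}

\begin{proof}[Proof of~\eqref{eq:B}]
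It is enough to prove~\eqref{eq:B} conditionally on each possible outcome~$J$ of $\bI\setminus N^2[v]$, and we condition on one throughout. Put $\bS\coloneqq\bI\cap N(v)$.

By the girth assumption, $N^2[v]$ induces a tree, which we root at~$v$, and every other vertex has at most one neighbour in this tree. For $u\in N(v)$, let~$C_u$ be the set of children of~$u$ with no neighbour in~$J$. By maximality, $v\in\bI$ exactly when $\bS=\varnothing$, and a vertex of~$C_u$ is in~$\bI$ exactly when $u\notin\bS$. So $\bI=I_{\bS}$, where for $S\subseteq N(v)$ we define
\[I_S\coloneqq J\cup S\cup\bigcup_{u\in N(v)\setminus S}C_u,\qquad\text{with $v$ added if $S=\varnothing$.}\]
Each~$I_S$ is independent and covers the root and the vertices at depth~$2$. It is therefore maximal precisely when it covers the following two groups of vertices.
\begin{itemize}
\item \emph{The neighbours of~$v$.} They are all covered if and only if $S=\varnothing$ or $S\supseteq A$, where $A\coloneqq\{u\in N(v):C_u=\varnothing\}$.
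\item \emph{The vertices outside the tree that~$J$ does not cover.} As~$J$ is a possible outcome, each of them has a neighbour in some~$C_u$, and this is its only neighbour in the tree. Let $F\subseteq N(v)\setminus A$ be the set of vertices~$u$ that arise in this way. The group is covered if and only if $S\cap F=\varnothing$.
\end{itemize}
Hence the possible values of~$\bS$ are~$\varnothing$ and the sets $A\cup T$ with $T\subseteq U\coloneqq N(v)\setminus(A\cup F)$.

Put $a\coloneqq\abs{A}$, and $z_u\coloneqq4^{1-\abs{C_u}}\le1$ for $u\in U$. Let~$\bT$ contain each $u\in U$ independently with probability $z_u/(1+z_u)\le1/2$. Whenever $T\subseteq U$ and $A\cup T\ne\varnothing$, comparing the sizes of~$I_{A\cup T}$ and~$I_\varnothing$ gives
\[\frac{\pr{\bS=A\cup T}}{\pr{\bS=\varnothing}}=4^{a-1}\prod_{u\in T}z_u=4^{a-1}\,\frac{\pr{\bT=T}}{\pr{\bT=\varnothing}}.\]
Consequently,
\[\sum_{S\ne\varnothing}(k-2\abs{S})\,\frac{\pr{\bS=S}}{\pr{\bS=\varnothing}}\le4^{a-1}\,\frac{k-2a-2\,\esp{\abs{\bT}}}{\pr{\bT=\varnothing}}\le4^{a-1}\,2^{k-2a-1}=2^{k-3}.\]
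The first step is an equality if $a\ge1$; if $a=0$, it adds the positive term~$k/4$ corresponding to $T=\varnothing$. The second step is Lemma~\ref{lem:coins} with $\lambda=1$ and $m=k-2a-1$. Multiplying by $\pr{\bS=\varnothing}=\pr{v\in\bI}$ yields $k\,\pr{v\notin\bI}-2\,\esp{\abs{\bS}}\le2^{k-3}\,\pr{v\in\bI}$, which is~\eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g7}]
For each vertex~$v$, choose~$k$ attaining the minimum in $f(\deg_G(v))$, and set $\alpha_v\coloneqq1+2^{k-3}/k$ and $\beta_v\coloneqq2/k$. Every induced subgraph of~$G$ satisfies~\eqref{eq:B}, so Lemma~\ref{lem:greedy} applies. With $y=(1,\dotsc,1)$, it provides sets $c(v)\subseteq[0,f(\deg_G(v)))$ of length~$1$ that are disjoint for adjacent vertices.

For each non-empty $I\in\cI(G)$, let~$w_I$ be the length of the set of reals~$t$ such that $\{v:t\in c(v)\}=I$. This is a fractional colouring. The weight of its restriction to~$H$ is the length of $\bigcup_{v\in V(H)}c(v)$, which is at most $f\big(\max_{v\in V(H)}\deg_G(v)\big)$ because~$f$ is increasing.
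\end{proof}

\section{Conclusion}

\subsection{Unequal demands}
The argument of Subsection~\ref{sub:tf} proves slightly more than Theorem~\ref{thm:tf}. Keep the same~$\alpha$, $\beta$ and~$\lambda$, let~$G$ be triangle-free, and let~$y$ be a positive vector with $\alpha y_v+\beta\sum_{u\in N(v)}y_u\le1$ for every~$v$. Then~$y$ is exactly the vector of marginals of a hard-core distribution with all fugacities at most~$\lambda$. Indeed, maximising $Z(x)^{-1}\prod_ux_u^{y_u}$ on the cube gives $p_v\le y_v$, with equality if $x_v<\lambda$. If $x_v=\lambda$, then $\alpha p_v\ge1-\beta\sum_{u\in N(v)}y_u\ge\alpha y_v$ as before.

\subsection{On the fugacity 4}
The proof of~\eqref{eq:B} explains this value. A vertex of~$A$ contributes as much to the expected size of $A\cup\bT$ as two fair coins do, and two fair coins divide $\pr{\bT=\varnothing}$ by~$4$. This is why~$a$ cancels in the last display of that proof.

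\subsection{Limitations}
Our proof of Theorem~\ref{thm:g7} still needs the greedy step. The bound $z_u\le1$ compares a vertex with its children, and it can fail once their fugacities differ, so the choice of fugacities in Subsection~\ref{sub:tf} does not carry over. Pirot and Sereni also give a table of computer-assisted bounds on the Hall ratio for degrees~$3$, $4$ and~$5$ \cite[Theorem~11]{PiSe21}. That is a separate result, which we have not reproved.

\end{document}
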